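\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[only,llbracket,rrbracket]{stmaryrd}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Err}{Err}

\title{Hydrodynamics and spontaneous oscillations in the multi-species open ASEP}
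\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove the hydrodynamic limit of the open asymmetric simple exclusion process (ASEP) with any number of species, for every asymmetry, every initial profile and all times. The boundaries may convert species into one another, subject to one explicit condition on the rates. This condition requires neither attractiveness nor integrability, and it covers semi-permeable boundaries as well as the bridge model. The limit is a system of Burgers equations coupled through their boundary conditions. For the open ASEP with light particles we compute these conditions, and deduce the stationary profile for an arbitrary density of light particles. We also show that relaxation to a steady profile can fail: for an explicit range of rates, a two-species open ASEP settles on a stable time-periodic solution.
\end{abstract}
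\maketitle

\section{Introduction and main results}

\subsection{Preface}
On large scales, the open ASEP with one species follows the Burgers equation, and each boundary acts as a reservoir of some effective density. The density relaxes to a steady profile, and the phase diagram records which one is selected \cite{Krug,PS99,Bah12}. With two or more species, no such theory has been available. The bulk is not the obstacle, since the cumulative densities solve separate Burgers equations there. The difficulty is that a boundary turns one species into another, so that what it emits depends on what reaches it.

Schmid and Yang \cite{SY} located finitely many light particles in the stationary open ASEP with semi-permeable boundaries. They present this as a first step towards the density profile, and name the lack of attractiveness as a main obstacle. For the bridge model of \cite{EFGM}, Popkov and Sch\"utz \cite{PS04} argued that a hydrodynamic description by reservoirs fails altogether. This leads to the following question.

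\begin{question}\label{q}
Consider an open ASEP with several species on $\llbracket N\rrbracket:=\{1,\dots,N\}$. Do the densities have a deterministic limit on the time scale $N$, and which boundary conditions does it satisfy? Does this limit relax to a steady profile?
\end{question}

We answer the first part for any number of species and a large class of boundary rates (Theorem~\ref{thm:hydro}). For the model of \cite{SY} we make the answer explicit and find the stationary profile (Theorems~\ref{thm:ring} and~\ref{thm:static}). The answer to the second part is negative in general, already for two species (Theorem~\ref{thm:osc}).

\subsection{Definition of the model}
Fix $n\ge1$ and $q\in[0,1)$. A configuration $\eta$ assigns a species $\eta_x\in\{0,\dots,n\}$ to each $x\in\llbracket N\rrbracket$. For $i>j$, neighboring species are exchanged according to
\[
ij\overset{1}{\longrightarrow}ji,\qquad ji\overset{q}{\longrightarrow}ij .
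\]
Species $i$ turns into species $j$ at rate $\kappa^L_{ij}\ge0$ at site $1$, and at rate $\kappa^R_{ij}\geq0$ at site $N$.

For $n=2$ we call the species $0,1,2$ holes, light particles and ordinary particles. The \textbf{open ASEP with light particles} of \cite{SY}, where the labels $1$ and $2$ are interchanged, has the nonzero boundary rates
\begin{equation}\label{eq:light}
\kappa^L_{02}=\alpha,\quad \kappa^L_{20}=\gamma,\quad \kappa^R_{20}=\beta,\quad \kappa^R_{02}=\delta,\qquad \alpha,\beta>0,\quad\gamma,\delta\ge0 .
\end{equation}
The \textbf{bridge model} with unit exchange rate has $q=0$, $\kappa^L_{01}=\kappa^R_{21}=\beta$ and $\kappa^L_{12}=\kappa^R_{10}=\alpha$.

For $k\in\llbracket n\rrbracket$, the $k$-th \textbf{level} of $\eta$ is $\xi^k_x:=\one\{\eta_x\ge k\}$. In the bulk, each level is a single-species ASEP. The level densities take values in
\[
\Delta:=\{u\in[0,1]^n: u_1\ge\dots\ge u_n\}.
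\]
Let $\X$ be the space of measurable maps $(0,1)\to\Delta$ with the weak topology, which is compact and metrizable. The empirical profile $u^N(t)\in\X$ is given by $u^N_k(t,x):=\xi^k_{\lceil xN\rceil}(Nt)$.

We now state the condition on the rates. For a rate matrix $\kappa$, put $\mathsf Kf(i):=\sum_j\kappa_{ij}(f(j)-f(i))$ and
\[
g_{kl}:=\mathsf K\one_{\ge l}(k)-\mathsf K\one_{\ge l}(k-1),\qquad k,l\in\llbracket n\rrbracket .
\]
We call $\kappa$ \textbf{non-expanding} if there are weights $\omega_1,\dots,\omega_n>0$ with
\begin{equation}\label{eq:NE}
\omega_kg_{kk}+\sum_{l\ne k}\omega_l|g_{kl}|\le0\qquad\text{for all }k\in\llbracket n\rrbracket .
\end{equation}
This concerns only the chain on $\{0,\dots,n\}$ with rates $\kappa$. It says that two copies of this chain can be coupled so that a weighted distance between them does not grow on average.

\begin{lemma}\label{lem:examples}
A rate matrix is non-expanding in each of the following cases.
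\begin{enumerate}
\item (Semi-permeable.) The only transitions are $i\to n-i$, at one rate for all $i<n/2$ and at another rate for all $i>n/2$.
\item (One-directional.) All transitions increase the species and only $n$ is absorbing, or all transitions decrease the species and only $0$ is absorbing.
\item (Monotone.) The chain is stochastically monotone and has a unique stationary law.
\item (Two species.) We have $n=2$, both factors on the right below are positive, and
\[
|\kappa_{12}-\kappa_{02}|\,|\kappa_{10}-\kappa_{20}|\le(\kappa_{01}+\kappa_{02}+\kappa_{10})(\kappa_{12}+\kappa_{20}+\kappa_{21}).
\]
\end{enumerate}
In cases (2) and (3), all sufficiently close rate matrices are non-expanding as well.
\end{lemma}

Case (1) contains \eqref{eq:light} and the multi-species model of \cite{CGGW,AR}. Case (2) contains the bridge model. The two boundaries may be of different types and may use different weights.

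\subsection{The hydrodynamic limit}
Set
\[
J(\rho):=(1-q)\rho(1-\rho),\qquad Q(\rho,\rho'):=\sgn(\rho-\rho')\big(J(\rho)-J(\rho')\big).
\]
A $[0,1]$-valued function $v$ is an \textbf{entropy solution} of $\partial_tv+\partial_xJ(v)=0$ on an open set if $\partial_t|v-c|+\partial_xQ(v,c)\le0$ there, in the sense of distributions, for all $c\in[0,1]$. Entropy solutions on a strip have strong traces on its sides; see Theorem~\ref{thm:PDE}.

The boundary conditions come from the \textbf{half-line process} on $\{1,2,\dots\}$, which has the same bulk rates and the rates $\kappa^L$ at site $1$. We say that configurations indexed by $T\to\infty$ have \textbf{profile} $v$ on an interval $I$ if
\[
T^{-1}\sum_{x\in TI'}\xi^k_x\longrightarrow\int_{I'}v_k(y)\dd y
\]
in probability, for all $k$ and all bounded intervals $I'\subseteq I$. For $u\in\Delta$, let $\nu_u$ be the product measure under which level $k$ has density $u_k$. The set of \textbf{admissible densities} at the left boundary is
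\[
\B_L:=\{u\in\Delta:\text{ started from $\nu_u$, the half-line process at time $T$ has profile $u$ on }(0,\infty)\}.
\]
The map $x\mapsto N+1-x$, $i\mapsto n-i$ preserves the bulk dynamics, exchanges the boundaries, and sends $u$ to $(1-u_n,\dots,1-u_1)$. We use it to define $\B_R$ from $\kappa^R$.

By a \textbf{solution} we mean a map $u:[0,\infty)\to\X$, continuous in $L^1$, such that
\begin{equation}\label{eq:problem}
\begin{aligned}
&\text{each $u_k$ is an entropy solution of }\partial_tu_k+\partial_xJ(u_k)=0\text{ on }(0,\infty)\times(0,1),\\
&u(t,0+)\in\B_L\quad\text{and}\quad u(t,1-)\in\B_R\quad\text{for almost every }t .
\end{aligned}
\end{equation}

\begin{theorem}\label{thm:hydro}
Let $n\ge1$ and $q\in[0,1)$, and let $\kappa^L$ and $\kappa^R$ be non-expanding. For every $u^0\in\X$ there is exactly one solution $u$ of \eqref{eq:problem} with $u(0)=u^0$. If $u^N(0)\to u^0$ in probability, then for all $k$, all $t_1>0$ and all continuous $\varphi:[0,1]\to\R$,
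\[
\sup_{t\le t_1}\Big|\int_0^1\varphi(x)\big(u^N_k(t,x)-u_k(t,x)\big)\dd x\Big|\longrightarrow0\quad\text{in probability.}
\]
Moreover, for a constant $C_0$ depending only on the rates, any two solutions satisfy
\begin{equation}\label{eq:stab}
\|u(t)-u'(t)\|_{1}\le C_0e^{C_0t}\|u(0)-u'(0)\|_{1}.
\end{equation}
\end{theorem}

The proof is given in Section~\ref{sec:hydro}.

\begin{remark}\label{rem:needed}
Some condition on the rates is necessary. Let $n=2$ and $q=0$, and let $\kappa^L_{12}$ be the only nonzero boundary rate. A lattice full of light particles fills up with ordinary ones. If site $1$ holds a hole instead, nothing ever moves. The two initial configurations have the same profile.
\end{remark}

\subsection{The density profile of the light particles}
Consider the rates \eqref{eq:light}. As in \cite{SY}, let $C=\phi(\alpha,\gamma)$ and $A=\phi(\beta,\delta)$, where
\[
\phi(x,y)=\frac1{2x}\Big(1-q-x+y+\sqrt{(1-q-x+y)^2+4xy}\Big),
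\]
and put
\[
\rho_L:=\frac1{1+\max(C,1)},\qquad\rho_R:=\frac1{1+\max(A,1)} .
\]
Ordinary particles move right and return as holes. We record both in one function on the circle $\R/2\Z$,
\begin{equation}\label{eq:unfold}
w(t,x):=u_2(t,x)\ \text{ for }x\in(0,1),\qquad w(t,x):=1-u_1(t,2-x)\ \text{ for }x\in(1,2).
\end{equation}
For $\rho\le1/2$, let $\G(\rho)$ be the set of pairs $(w_-,w_+)\in[0,1]^2$ with $J(w_-)=J(w_+)\le J(\rho)$ and either $w_-\le w_+$ or $(w_-,w_+)=(1-\rho,\rho)$. These are the one-sided limits at a bottleneck of capacity $J(\rho)$.

\begin{theorem}\label{thm:ring}
For the rates \eqref{eq:light}, the function $w$ is the unique $L^1$-continuous function with the given initial value that is an entropy solution on both arcs and whose one-sided limits lie in $\G(\rho_L)$ at $x=0$ and in $\G(\rho_R)$ at $x=1$, for almost every $t$.
\end{theorem}

The next result locates the light particles when their number is proportional to $N$.

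\begin{theorem}\label{thm:static}
Consider the stationary measure for the rates \eqref{eq:light} with $r$ light particles, where $r/N\to\theta\in[0,1]$. Let $\rho:=\min(\rho_L,\rho_R)$ and $\theta_c:=1-2\rho$.
\begin{enumerate}
\item If $\theta\ge\theta_c$, the densities of holes, light particles and ordinary particles converge in probability to the constants $\big(\frac{1-\theta}2,\theta,\frac{1-\theta}2\big)$.
\item If $\theta<\theta_c$, then under every subsequential limit law there is $y\in[0,1-\theta/\theta_c]$ such that these densities equal
\[
(1-\rho,0,\rho)\text{ on }(0,y),\quad(\rho,\theta_c,\rho)\text{ on }(y,y+\theta/\theta_c),\quad(\rho,0,1-\rho)\text{ on }(y+\theta/\theta_c,1).
\]
We have $y=0$ if $A>C$, and $y=1-\theta/\theta_c$ if $C>A$.
\end{enumerate}
\end{theorem}

Both results are proved in Section~\ref{sec:light}.

\begin{remark}
Let both boundaries be as in Lemma~\ref{lem:examples}(1), with $n$ arbitrary and with the rates $\alpha,\gamma$ and $\beta,\delta$. For $k\le(n+1)/2$, merge the species below $k$, those between $k$ and $n-k$, and those above $n-k$. This gives the model \eqref{eq:light}. Hence Theorem~\ref{thm:static} determines the profile of every species when $A\ne C$, and confirms the nested fat shocks described in \cite{AR}.
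\end{remark}

\subsection{Spontaneous oscillations}
We keep a semi-permeable boundary on the right and use the boundary of the bridge model on the left. Let $n=2$, and let the nonzero boundary rates be
\begin{equation}\label{eq:oscrates}
\kappa^L_{01}=(1-q)b,\qquad\kappa^L_{12}=(1-q)a,\qquad\kappa^R_{20}=1-q .
\end{equation}
For a solution $u$, let $V(t):=\int_0^1(1-u_1+u_2)(t,x)\dd x$ be the fraction of sites that do not hold a light particle. We write $t^N_{\mathrm{mix}}(\ep)$ for the worst-case total-variation mixing time.

\begin{theorem}\label{thm:osc}
Let $q\in[0,1)$, $0<a\le1/100$ and $0<b\le a/10$. For the rates \eqref{eq:oscrates}, problem \eqref{eq:problem} has a time-periodic solution $u^*$ with the following properties.
\begin{enumerate}
\item In each period, $V$ takes a value below $b/10$ and a value above $1.8\,a$.
\item Every solution with $V(0)\le b/10$ agrees with a time shift of $u^*$ after a finite time. The same holds for every solution starting in some $L^1$-neighborhood of the orbit of $u^*$.
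\item For every $\ep\in(0,1)$, we have $t^N_{\mathrm{mix}}(\ep)/N\to\infty$.
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{sec:osc}. By Theorem~\ref{thm:hydro}, a lattice that initially holds only light particles thus oscillates with a macroscopic amplitude at all times of order $N$. The rates are constant and the Markov chain has a unique stationary measure.

\subsection{Related works}
For one species, the hydrodynamic limit on $\Z$ for general profiles is due to Rezakhanlou \cite{Rez}; see \cite{BM,BGRS} for arbitrary initial laws. Bahadoran \cite{Bah12} proved hydrodynamics and hydrostatics with reservoirs, with the boundary conditions of Bardos, le Roux and N\'ed\'elec \cite{BLN}. This is the closest earlier theorem. It applies level by level when every level is a Markov process by itself, which fails for \eqref{eq:light}, for \eqref{eq:oscrates} and for the bridge model. Bahadoran \cite{Bah04} also showed that a local defect acts through a critical current that need not be explicit.

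For several species, the idea that a boundary acts through a reflection map goes back to Popkov and Sch\"utz \cite{PS03}. Principles of steady-state selection are developed in the physics literature in \cite{CZ,SZ}. The currents and mean densities for \eqref{eq:light} were computed with the matrix product ansatz in \cite{Arita,Uch}. For $q=\gamma=\delta=0$, Ayyer, Lebowitz and Speer \cite{ALS} used this method to find the profiles in Theorem~\ref{thm:static}, and introduced the term fat shock. Schmid and Yang \cite{SY} treat general $q$ with a fixed number of light particles, and prove mixing in time of order $N$ in the fan region of the high and low density phases. Theorem~\ref{thm:osc} shows that linear mixing can be destroyed by oscillations when light particles may cross one boundary.

On the analytic side, describing boundary conditions by a set of admissible traces follows Dubois and LeFloch \cite{DL}. Inequality \eqref{eq:diss} below is a weighted form, for systems, of the $L^1$-dissipative germs of \cite{AKR}. The set $\G(\rho)$ is the flux constraint of \cite{CG,AGS}. Condition \eqref{eq:NE} is a path coupling condition, or non-negative curvature in the sense of \cite{Oll}.

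\subsection{Scope and perspective}
To our knowledge, Theorem~\ref{thm:hydro} is the first hydrodynamic limit for a totally or partially asymmetric exclusion process of fixed asymmetry whose open boundaries couple several conserved quantities. It shows that the bridge model does have a hydrodynamic description, once reservoirs are replaced by the sets $\B_L$ and $\B_R$. We do not expect a closed formula for these sets in general. Sections~\ref{sec:light} and~\ref{sec:osc} show that a few balance relations can be enough to solve the equation.

Three problems remain open here. We do not know whether \eqref{eq:NE} can be dropped for irreducible rate matrices. We do not identify the law of $y$ in Theorem~\ref{thm:static} when $A=C$. Finally, Theorem~\ref{thm:osc} does not assert that the stationary measure concentrates on the periodic orbit.

\subsection{Overview of the proof ideas}
Attractiveness is replaced by a weaker property. Under \eqref{eq:NE}, a boundary may create discrepancies in one level, but only while it removes a larger weight of discrepancies from others. So the half-line process contracts a weighted $\ell^1$ distance.

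The main step is to show that the action of the boundary does not depend on the scale at which it is observed. We compare the half-line process with a stationary process on $\Z$ of density $u$. By contraction, their expected distance is subadditive in time. If the boundary preserves $u$ along one sequence of scales, this distance is therefore $o(T)$ along all scales. Zooming in at a typical boundary point then shows that the traces of any limit are admissible. The same contraction gives an inequality between any two admissible densities, which is what the uniqueness proof needs. Neither the stationary measures of the half-line process nor any exact formula is used.

The oscillations come from negative feedback with a delay. Ordinary particles enter quickly, cross the system and return as holes. The holes leave slowly, so they queue at the left boundary and block the entrance. By the time the queue is gone, the system has forgotten its past, and a new burst begins. A related loop appears in the deterministic-bulk bridge model of \cite{GSW}.

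\subsection{Outline of the paper}
Section~\ref{sec:prelim} introduces the coupling and the known results that we use. Section~\ref{sec:half} studies the admissible densities, and Section~\ref{sec:hydro} proves the hydrodynamic limit. Sections~\ref{sec:light} and~\ref{sec:osc} treat the light particles and the oscillations.

\section{Couplings and preliminary results}\label{sec:prelim}

In this section, we construct all processes on one probability space, and show that two copies with the same constant profile quickly agree at most sites.

\subsection{Known results}
We use the following three theorems. The first two concern the single-species ASEP on $\Z$.

\begin{theorem}[c.f.\ Theorem 2 in \cite{BM}; see also \cite{Rez,BGRS}]\label{thm:BM}
Let $\zeta^T$ be ASEPs on $\Z$ whose deterministic initial configurations have profile $v^0$ on $\R$. Let $v$ be the entropy solution on $\R$ with initial value $v^0$. Then $\zeta^T(tT)$ has profile $v(t,\cdot)$ for each $t>0$. If $v^0\equiv\rho$, then for all $t>0$ and $x\in\R$, the law of $\zeta^T(tT)$ shifted by $\lfloor xT\rfloor$ converges weakly to the Bernoulli product measure of density $\rho$.
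\end{theorem}

\begin{theorem}[c.f.\ Section VIII.3 in \cite{Lig}]\label{thm:Lig}
A translation invariant stationary law for the basic coupling of two ASEPs on $\Z$ is concentrated on pairs with $\zeta\le\zeta'$ or $\zeta'\le\zeta$.
\end{theorem}

\begin{theorem}[c.f.\ \cite{Kru,Vas}]\label{thm:PDE}
Let $v,v'$ be entropy solutions on $(0,\infty)\times(0,1)$. Then
\begin{equation}\label{eq:Kato}
\partial_t|v-v'|+\partial_xQ(v,v')\le0
\end{equation}
in the sense of distributions. There is a function $v(\cdot,0+)$ such that, for each $t_1>0$, the integral $\int_0^{t_1}|v(t,x)-v(t,0+)|\dd t$ has essential limit $0$ as $x\downarrow0$. The same holds at $x=1$.
\end{theorem}

\subsection{The coupling}
Give each edge two Poisson clocks, of rates $1$ and $q$. The first moves the larger of the two species to the right, and the second moves it to the left. Processes on the segment, the half-line and $\Z$ all use these clocks, so each level evolves in the bulk by the basic coupling.

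At the left boundary, write $\kappa=\kappa^L$, fix $\Gamma>2\max_i\sum_j\kappa_{ij}$, and let $P:=\mathrm{Id}+\mathsf K/\Gamma$. At each ring of a clock of rate $\Gamma$, draw a uniform variable $U$ on $[0,1]$. In every copy, replace the species $i$ at site $1$ by $\max\{l:U\le P\one_{\ge l}(i)\}$. With the weights from \eqref{eq:NE}, set
\[
d(i,j):=\sum_k\omega_k|\one\{i\ge k\}-\one\{j\ge k\}|,\qquad D_y(\eta,\eta'):=\sum_{1\le x\le y}d(\eta_x,\eta'_x).
\]

Information crosses an edge only when one of its clocks rings, which happens at rate less than $2$. A Poisson tail bound thus gives \textbf{finite speed of propagation}: for $\ell\ge3t$, the probability that a given site is influenced within time $t$ from a distance larger than $\ell$ is at most $c^{-1}e^{-c\ell}$, for some $c>0$. Compare Section 4.3 in \cite{SY}.

\begin{lemma}\label{lem:contract}
Two half-line processes satisfy $\E D_\infty(\eta(t),\eta'(t))\le\E D_\infty(\eta(0),\eta'(0))$, and
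\[
\E D_y(\eta(t),\eta'(t))\le\E D_{y+3t}(\eta(0),\eta'(0))+O(ye^{-ct}).
\]
\end{lemma}
\begin{proof}
An edge clock does not increase the number of discrepancies in any level. At a boundary ring, the expected new distance between the species $k-1$ and $k$ is
\[
\sum_l\omega_l\,|P\one_{\ge l}(k)-P\one_{\ge l}(k-1)|=\omega_k+\Gamma^{-1}\Big(\omega_kg_{kk}+\sum_{l\ne k}\omega_l|g_{kl}|\Big)\le\omega_k ,
\]
where we used $|g_{kk}|\le\Gamma$. Since $d$ is additive along $0,1,\dots,n$, the triangle inequality shows that the expected distance does not increase for any pair of species. This proves the first claim. For the second, replace $\eta'(0)$ by $\eta(0)$ beyond $y+3t$ and use finite speed of propagation.
\end{proof}

\begin{lemma}\label{lem:strong}
Let each of $\eta,\eta'$ be a process on the half-line or on $\Z$, depending on $T$. Suppose that both initial configurations have the constant profile $u$ on $(0,R)$. Then for every $\ep>0$,
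\[
\limsup_{T\to\infty}T^{-1}\E D_{RT}\big(\eta(\ep T),\eta'(\ep T)\big)\le6\ep\sum_k\omega_k .
\]
\end{lemma}
\begin{proof}
By Skorokhod's representation, we may take the initial configurations to be deterministic. Fix $k$. Extend both $k$-th levels from $(0,RT]$ to $\Z$ by one common configuration of density $u_k$, and let $\zeta,\zeta'$ be the resulting ASEPs on $\Z$. By finite speed of propagation, at time $\ep T$ they agree with the original levels on $[3\ep T,(R-3\ep)T]$, with probability tending to one. Let $Z(t)$ be the number of sites where $\zeta(t)\neq\zeta'(t)$. It suffices to show that $\E Z(\ep T)=o(T)$.

Consider the law of $(\zeta,\zeta')$ at a uniform time in $[0,\ep T]$, seen from a uniform site in $[-R'T,R'T]$, where $R'=R+3\ep$. Any weak limit of these laws is translation invariant and stationary for the basic coupling. By Theorem~\ref{thm:Lig}, the two configurations are ordered under this limit. By Theorem~\ref{thm:BM}, both marginals are Bernoulli measures of density $u_k$, so both configurations have density $u_k$ almost surely. Hence the probability of a discrepancy at the origin is zero. This gives $\int_0^{\ep T}\E Z(t)\dd t=o(T^2)$. Since $Z$ is non-increasing, the claim follows.
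\end{proof}

We close this section by checking the examples.

\begin{proof}[Proof of Lemma \ref{lem:examples}]
(1) Suppose first that the chain applies a map $\psi$ at rate one. Then
\[
g_{kk}+\sum_{l\ne k}|g_{kl}|\le|\psi(k)-\psi(k-1)|-1 .
\]
The maps $i\mapsto\max(i,n-i)$ and $i\mapsto\min(i,n-i)$ are $1$-Lipschitz, so they satisfy \eqref{eq:NE} with equal weights. For fixed weights, \eqref{eq:NE} is preserved under non-negative combinations of generators.

(2) If all transitions increase the species, then $g_{kl}=0$ for $l<k$, and $g_{kk}<0$. Choosing $\omega_n,\dots,\omega_1$ successively large gives strict inequality in \eqref{eq:NE}. The other case is symmetric.

(3) Monotonicity means that $g_{kl}\ge0$ for $l\ne k$. Let $f_0(i)=i$, and let $\bar f_0$ be its stationary mean. The function $f:=\int_0^\infty(e^{t\mathsf K}f_0-\bar f_0)\dd t$ is strictly increasing and satisfies $\mathsf Kf=\bar f_0-f_0$. For $\omega_k:=f(k)-f(k-1)$, the left side of \eqref{eq:NE} equals $\mathsf Kf(k)-\mathsf Kf(k-1)=-1$.

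(4) The displayed inequality reads $|g_{12}g_{21}|\le g_{11}g_{22}$, which allows us to choose $\omega_1/\omega_2$.

Finally, strict inequality in \eqref{eq:NE} survives small changes of the rates.
\end{proof}

\section{The admissible densities}\label{sec:half}

In this section, we prove the two properties of $\B_L$ on which Theorem~\ref{thm:hydro} rests. We measure the distance from a constant profile by
\[
\Err_T(\eta,u):=T^{-1}\max_{k}\max_{y\le10T}\Big|\sum_{1\le x\le y}(\xi^k_x-u_k)\Big|\le10 .
\]
Having profile $u$ on $(0,10)$ is equivalent to $\E\Err_T\to0$.

\subsection{Independence of the scale}

\begin{proposition}\label{prop:scale}
Let $u\in\Delta$. Suppose that along some sequence $T\to\infty$ there are half-line processes $\eta^T$ such that both $\eta^T(0)$ and $\eta^T(T)$ have profile $u$ on $(0,10)$. Then $u\in\B_L$.
\end{proposition}
\begin{proof}
Start the multi-species ASEP on $\Z$ from $\nu_u$, and take a limit point of its time-averaged laws. This is a stationary law under which level $k$ is Bernoulli of density $u_k$. Let $\zeta$ be the corresponding stationary process, and let $\tilde\eta$ be the half-line process started from the restriction of $\zeta(0)$. Define
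\[
F(t):=\E D_\infty(\tilde\eta(t),\zeta(t)).
\]
By finite speed of propagation, $F(t)=O(1+t)$.

We claim that $F$ is subadditive. Let $\hat\eta$ be the half-line process started at time $s$ from the restriction of $\zeta(s)$. By Lemma~\ref{lem:contract}, we have $\E D_\infty(\tilde\eta(s+t),\hat\eta(s+t))\le F(s)$. By stationarity of $\zeta$, we have $\E D_\infty(\hat\eta(s+t),\zeta(s+t))=F(t)$. Hence $F(s+t)\le F(s)+F(t)$, and Fekete's lemma gives
\begin{equation}\label{eq:Fekete}
\lim_{t\to\infty}F(t)/t=\inf_{t>0}F(t)/t .
\end{equation}

We show that the infimum is zero, working along the given sequence. Apply Lemma~\ref{lem:strong} to $\eta^T$ and $\tilde\eta$ up to time $\ep T$, and then Lemma~\ref{lem:contract} up to time $T$. As $\ep$ is arbitrary,
\[
\E D_{7T}(\eta^T(T),\tilde\eta(T))=o(T).
\]
Thus $\tilde\eta(T)$ has profile $u$ on $(0,7)$, and so does $\zeta(T)$. Now apply Lemma~\ref{lem:strong} to $\tilde\eta$ and $\zeta$ from time $T$ on, with $\ep\le1$. Their expected distance beyond $7T$ at time $(1+\ep)T$ tends to zero, by finite speed of propagation. Therefore
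\[
F((1+\ep)T)\le6\ep T\sum_k\omega_k+o(T).
\]
By \eqref{eq:Fekete}, it follows that $F(t)=o(t)$ along all $t\to\infty$.

Finally, let $\eta$ be the half-line process started from $\nu_u$. Lemmas~\ref{lem:strong} and~\ref{lem:contract} give $\E D_{RT}(\eta(T),\tilde\eta(T))=o(T)$ for every $R$. Since $F(T)=o(T)$, the configuration $\eta(T)$ has the same profile as $\zeta(T)$, which is $u$.
\end{proof}

\begin{corollary}\label{cor:gap}
The set $\B_L$ is closed. For every $\ep>0$ there are $c_\ep,T_\ep>0$ such that, for all $T\ge T_\ep$, all $u\in\Delta$ with $\dist(u,\B_L)\ge\ep$ and every initial configuration of the half-line process,
\[
\Err_T(\eta(0),u)+\E\Err_T(\eta(T),u)\ge c_\ep .
\]
\end{corollary}
\begin{proof}
Suppose that the sum above tends to zero along some $T_i\to\infty$ and $u^i\to u$. Since $\Err_T$ is Lipschitz in its second argument, uniformly in $T$, Proposition~\ref{prop:scale} gives $u\in\B_L$. For $u^i\in\B_L$, with initial laws $\nu_{u^i}$ and $T_i$ large, this shows that $\B_L$ is closed. The second claim follows by contradiction, since $\Delta$ is compact.
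\end{proof}

\subsection{Balance relations}

\begin{proposition}\label{prop:diss}
Let $u,u'\in\B_L$. Then
\begin{equation}\label{eq:diss}
\sum_k\omega_kQ(u_k,u'_k)\le0 .
\end{equation}
Moreover, the half-line process started from $\nu_u$ satisfies, for every $k$,
\begin{equation}\label{eq:flux}
\lim_{T\to\infty}\frac1T\int_0^T\E\big[\mathsf K\one_{\ge k}(\eta_1(t))\big]\dd t=J(u_k).
\end{equation}
\end{proposition}
\begin{proof}
Sample $\nu_u$ and $\nu_{u'}$ on $\Z$ from the same uniform variables. Let $\zeta,\zeta'$ be the processes on $\Z$, and $\eta,\eta'$ those on the half-line, with these initial configurations. For each $k$, the $k$-th levels of $\zeta$ and $\zeta'$ are ordered at all times, and are stationary ASEPs of densities $u_k$ and $u'_k$. Their discrepancies therefore cross any edge at mean net rate $Q(u_k,u_k')$.

Let $m=\lfloor4T\rfloor$. Up to time $T$, the pairs $(\eta,\eta')$ and $(\zeta,\zeta')$ agree at the sites $m$ and $m+1$, outside an event of exponentially small probability. By the proof of Lemma~\ref{lem:contract}, only the edge $\{m,m+1\}$ can increase $\E D_m(\eta,\eta')$. Hence
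\[
\E D_m(\eta(T),\eta'(T))\le m\sum_k\omega_k|u_k-u'_k|-T\sum_k\omega_kQ(u_k,u_k')+o(T).
\]
The left side is at least $m\sum_k\omega_k|u_k-u'_k|-o(T)$, because $\eta(T)$ and $\eta'(T)$ have profiles $u$ and $u'$. This proves \eqref{eq:diss}.

Similarly, the expected number of particles of level $k$ in $\llbracket m\rrbracket$ changes by $o(T)$ up to time $T$, while the expected current across $\{m,m+1\}$ is $TJ(u_k)+o(T)$. The expected net input at site $1$ must balance this current, which is \eqref{eq:flux}.
\end{proof}

By symmetry, $\B_R$ is closed and satisfies the analogue of Corollary~\ref{cor:gap}. Since $Q(1-\rho,1-\rho')=-Q(\rho,\rho')$, there are weights $\omega^R_k>0$ with
\begin{equation}\label{eq:dissR}
\sum_k\omega^R_kQ(u_k,u'_k)\ge0\qquad\text{for all }u,u'\in\B_R .
\end{equation}

\section{Proof of the hydrodynamic limit}\label{sec:hydro}

In this section, we show that every limit point of the empirical profile solves \eqref{eq:problem}, and that solutions are unique.

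\begin{proof}[Proof of Theorem \ref{thm:hydro}]
\emph{Step 1: Stability and uniqueness.}
Let $u,u'$ be two solutions. Put $\omega_k(x):=(1-x)\omega_k+x\omega_k^R$ and
\[
M(t):=\sum_k\int_0^1\omega_k(x)|u_k-u'_k|(t,x)\dd x .
\]
Test \eqref{eq:Kato} against $\omega_k(x)$ times a cutoff, and remove the cutoff using the strong traces. With $Q_k:=Q(u_k,u_k')$, we obtain
\[
M(t)-M(0)\le\int_0^t\sum_k\Big(\omega_kQ_k(s,0+)-\omega^R_kQ_k(s,1-)+(\omega^R_k-\omega_k)\int_0^1Q_k(s,x)\dd x\Big)\dd s .
\]
The sum of the boundary terms is non-positive by \eqref{eq:diss} and \eqref{eq:dissR}. Since $|Q_k|\le|u_k-u_k'|$, Gr\"onwall's lemma gives \eqref{eq:stab}, and with it uniqueness.

\emph{Step 2: Limit points in the bulk.}
Let $\varphi\in C^1[0,1]$. Edge clocks change $\int\varphi u^N_k$ by $O(N^{-2})$ at total rate $O(N^2)$ on the macroscopic time scale. Boundary clocks change it by $O(N^{-1})$ at rate $O(N)$. Hence the laws of $u^N$ are tight, and all limit points are continuous paths in $\X$. Let $u$ be a possibly random limit along a subsequence. Then $u(0)=u^0$.

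Fix rational $0\le s<t$. By the Markov property at time $Ns$, finite speed of propagation and Theorem~\ref{thm:BM}, the following holds almost surely. On the interval $(3(t-s),1-3(t-s))$, the function $u_k(t,\cdot)$ equals the entropy solution on $\R$ started at time $s$ from $u_k(s,\cdot)$, extended by zero. By continuity, this holds for all $t>s$. The resulting triangles cover the open strip, so each $u_k$ is an entropy solution there. Entropy solutions on $\R$ are continuous in $L^1_{\mathrm{loc}}$ and $u$ is bounded, so $u$ is continuous in $L^1$ on $[0,\infty)$.

\emph{Step 3: The traces are admissible.}
Fix $\ep>0$, $t\geq0$ and $h\in(0,1/20)$, and let $T=hN$. Put
\[
v^N_h(t):=\frac1{10h}\int_0^{10h}u^N(t,x)\dd x\in\Delta,
\]
and define $v_h(t)$ from $u$ in the same way. During $[Nt,Nt+T]$, the process agrees on $[1,10T]$ with a half-line process, with probability tending to one. Condition on $\eta(Nt)$, and apply Corollary~\ref{cor:gap} to the density $v_h^N(t)$. This gives
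\[
c_\ep\,\P\big(\dist(v^N_h(t),\B_L)>\ep\big)\le\E\Err_T\big(\eta(Nt),v_h^N(t)\big)+\E\Err_T\big(\eta(Nt+T),v_h^N(t)\big)+o(1).
\]
Up to errors of order $1/T$, the variables on the right are bounded continuous functions of the pair $(u^N(t),u^N(t+h))$. Letting $N\to\infty$, we get
\[
c_\ep\,\P\big(\dist(v_h(t),\B_L)>\ep\big)\le\frac1h\,\E\int_0^{10h}\big(|u(t,x)-v_h(t)|+|u(t+h,x)-v_h(t)|\big)\dd x .
\]
Integrate over $t\in[0,t_1]$ and let $h\to0$. Note that $c_\ep$ does not depend on $h$. By Theorem~\ref{thm:PDE}, we have $v_h\to u(\cdot,0+)$ in $L^1(0,t_1)$ almost surely. The right side tends to zero by the same theorem, the continuity of translations in $L^1$, and bounded convergence. Hence $\dist(u(t,0+),\B_L)\le\ep$ for almost every $t$, almost surely. As $\ep$ is arbitrary and $\B_L$ is closed, $u(t,0+)\in\B_L$. The right boundary is symmetric.

Every limit point is thus the unique solution started from $u^0$, which proves the convergence. Every $u^0\in\X$ is the limit of suitable product measures, so a solution exists.
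\end{proof}

\section{The open ASEP with light particles}\label{sec:light}

In this section, we compute the boundary conditions for the rates \eqref{eq:light} and classify the stationary profiles.

\subsection{The boundary conditions}
We start with one species, where the result is a form of the boundary condition in \cite{Bah12}. Recall from \cite{Lig75} that the Bernoulli measure of density $\rho$ is stationary for the half-line ASEP with entry rate $\alpha$ and exit rate $\gamma$ if
\begin{equation}\label{eq:Bern}
\alpha(1-\rho)-\gamma\rho=J(\rho).
\end{equation}
This equation holds for $\rho=1/(1+C)$.

\begin{lemma}\label{lem:one}
Let $n=1$, $\kappa^L_{01}=\alpha>0$ and $\kappa^L_{10}=\gamma$. Then $\B_L\subseteq\{\rho_L\}\cup[1-\rho_L,1]$. If $\rho_L<1/2$, then $\rho_L\in\B_L$.
\end{lemma}
\begin{proof}
If $\rho_L<1/2$, then $\nu_{\rho_L}$ is stationary, so $\rho_L\in\B_L$. Inequality \eqref{eq:diss} then excludes the interval $(\rho_L,1-\rho_L)$.

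It remains to exclude $c<\rho_L$. Let $\alpha'\le\alpha$ be the entry rate for which $\rho_L$ solves \eqref{eq:Bern}. The process started from $\nu_c$ dominates the process $\eta'$ with entry rate $\alpha'$ and the same initial law. In turn, $\eta'$ is dominated by its stationary version of density $\rho_L$. So the mean net input of $\eta'$ at site $1$ is at least $J(\rho_L)$ at all times. The expected number of particles in $[1,4T]$ therefore grows by at least $(J(\rho_L)-J(c))T-o(T)$ up to time $T$, for $\eta'$ and hence for the original process. Thus $c\notin\B_L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ring}]
Both boundaries are non-expanding by Lemma~\ref{lem:examples}(1). By Theorem~\ref{thm:hydro}, the function $w$ is an entropy solution on both arcs. Its limits at $x=0$ are $(w_-,w_+)=(1-u_1,u_2)$ for some $u\in\B_L$.

The boundary changes both levels simultaneously, so \eqref{eq:flux} gives $J(u_1)=J(u_2)$. Hence $u_1=u_2$ or $u_1=1-u_2$. In the first case there are no light particles under $\nu_u$, and Lemma~\ref{lem:one} shows that $(w_-,w_+)\in\G(\rho_L)$. In the second case $w_-=w_+=u_2\le1/2$. If we had $u_2>\rho_L$, then $\rho_L<1/2$ and $u'=(\rho_L,\rho_L)\in\B_L$, and both terms in \eqref{eq:diss} would be positive. So $u_2\le\rho_L$, and again $(w_-,w_+)\in\G(\rho_L)$. The point $x=1$ is symmetric.

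For uniqueness, take two pairs $(w_-,w_+)$ and $(w'_-,w'_+)$ in $\G(\rho)$, with currents $j\ge j'$. We claim that $Q(w_+,w'_+)\le Q(w_-,w'_-)$. If $j=j'$, both sides vanish. If $j>j'$, then $j'<J(\rho)$, so $w'_-\le w'_+$. The claim follows because in this case
\[
Q(w_\pm,w'_\pm)=(j-j')\sgn(1/2-w'_\pm).
\]
Consequently, for two functions as in the theorem, \eqref{eq:Kato} holds on the whole circle. Their $L^1$ distance is therefore non-increasing.
\end{proof}

\subsection{The stationary profile}

\begin{proof}[Proof of Theorem \ref{thm:static}]
Run the process from its stationary measure, and pass to a subsequence along which $u^N(0)$ converges in law. By Theorem~\ref{thm:hydro} and Skorokhod's representation, we obtain a random function $w$ as in Theorem~\ref{thm:ring} whose law is invariant under time shifts. Its spatial mean is $\bar w:=(1-\theta)/2\le1/2$. Since the current is continuous at $x=0$ and $x=1$, it is a weak solution on the whole circle.

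Let $c\in[0,\rho]\cup[1-\rho,1]$. The pair $(c,c)$ lies in $\G(\rho_L)\cap\G(\rho_R)$. By the preceding proof, $\partial_t|w-c|+\partial_xQ(w,c)$ is a non-positive measure on the whole circle. Its mass over a time interval is the change of $\int|w-c|$, which has mean zero by stationarity. So this measure vanishes almost surely, and by continuity in $c$ it does so for all such $c$ at once. It follows that $\min(w,c)$ and $\max(w,c)$ are weak solutions on the circle.

Fix $c\le\rho$ and let $v=\min(w,c)$. For every $c'\in[0,1]$, the function $\min(v,c')$ is a weak solution, and $|v-c'|=v+c'-2\min(v,c')$. Hence $v$ is an entropy solution on the circle without bottlenecks. Such a solution converges uniformly to its mean as $t\to\infty$ \cite{Lax}. By stationarity, $v$ is almost surely constant. We conclude that
\begin{equation}\label{eq:alt}
\text{for $c\le\rho$, almost surely either $w\ge c$ or $w\equiv\bar w$.}
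\end{equation}
In the same way, for $c\ge1-\rho$, either $w\le c$ or $w\equiv\bar w$.

If $\theta\ge\theta_c$, then $\bar w\le\rho$. Taking $c=\bar w$ in \eqref{eq:alt} gives $w\equiv\bar w$, which proves (1).

If $\theta<\theta_c$, then $\rho<\bar w<1-\rho$. We obtain $\rho\le w\le1-\rho$, and so $J(w)\ge J(\rho)$. By stationarity and the weak equation, $\int_0^1\E J(w(t,x))\dd t$ does not depend on $x$. At the narrower bottleneck it is at most $J(\rho)$. Hence $J(w)=J(\rho)$ almost everywhere. Thus $w$ does not depend on time and takes only the values $\rho$ and $1-\rho$. By the entropy condition, it is non-decreasing on each arc.

In the original variables, there are $y$ and $y'$ with the following properties. The density of holes is $1-\rho$ on $(0,y)$ and $\rho$ on $(y,1)$. The density of ordinary particles is $\rho$ on $(0,y')$ and $1-\rho$ on $(y',1)$. These densities sum to at most one, so $y\le y'$. The mass of the light particles gives $y'-y=\theta/\theta_c$.

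Note that $\max(A,C)>1$, because $\theta_c>0$. If $A>C$, then $\rho<\rho_L$, so $(1-\rho,\rho)\notin\G(\rho_L)$. This forces $y=0$. The case $C>A$ is symmetric.
\end{proof}

\section{Spontaneous oscillations}\label{sec:osc}

In this section, we prove Theorem~\ref{thm:osc}. We divide all rates by $1-q$, so that $J(c)=c(1-c)$. Both boundaries in \eqref{eq:oscrates} are non-expanding by Lemma~\ref{lem:examples}.

\subsection{The left boundary}
We cannot compute $\B_L$, but the following information is enough.

\begin{lemma}\label{lem:germ}
Let $u\in\B_L$, and write $p=u_2$ and $m=1-u_1$.
\begin{enumerate}
\item We have $m\in[0,b]\cup\{1-b\}$.
\item We have $J(p)\le a(1-J(m)/b)$. If $p\le1/2$, then $J(p)\ge a(1-2a-J(m)/b)$.
\item At most one value $p^*\le1/2$ of $p$ occurs together with $J(m)=J(b)$. It satisfies $p^*\le2ab$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first level is a half-line ASEP with entry rate $b$ and no exits, and $\rho=b$ solves \eqref{eq:Bern}. So (1) follows from Lemma~\ref{lem:one}.

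Start the half-line process from $\nu_u$, and let $f_i$ be the average of $\P(\eta_1(t)=i)$ over $t\in[0,T]$. By \eqref{eq:flux}, we have $bf_0\to J(m)$ and $af_1\to J(p)$. As $f_0+f_1\le1$, the first bound in (2) follows. If $p\le1/2$, then $p\le2J(p)\le2a$. The second level gains particles at rate at most $a$ and loses none at the boundary. It is therefore dominated by the stationary half-line ASEP of density $2a$. Hence $f_2\le2a$, which gives the second bound.

For two admissible densities with $J(m)=J(m')$, inequality \eqref{eq:diss} reduces to $Q(p,p')\le0$. If $p,p'\le1/2$, this forces $p=p'$. Finally, (2) gives $p^*\le2J(p^*)\le2ab$.
\end{proof}

\subsection{Characteristics}
Let $u$ be a solution, and define $w$ on $(0,\infty)\times(0,2)$ by \eqref{eq:unfold}. At the right boundary we have $A=0$. By the proof of Theorem~\ref{thm:ring}, the limits of $w$ at $x=1$ lie in $\G(1/2)$, which contains all constant pairs. So $w$ is an entropy solution on the whole strip. The traces $p(t):=w(t,0+)$ and $m(t):=w(t,2-)$ obey Lemma~\ref{lem:germ} for almost every $t$.

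Let $H$ be the Lipschitz function with $\partial_tH=J(w)$, $\partial_xH=-w$ and $H(0,0)=0$. Put $I(t):=H(t,0)$ and $O(t):=H(t,2)$. Then, almost everywhere in the case of derivatives,
\begin{equation}\label{eq:IO}
V=I-O,\qquad O\le H\le I,\qquad 0\le I'=J(p)\le a,\qquad0\le O'=J(m)\le J(b)\le b .
\end{equation}
Let $G(v):=\max_{0\le c\le1}(J(c)-vc)$. This function is $C^1$ and vanishes for $v\ge1$. For $c\in[0,1]$ it satisfies $G(1-2c)=c^2$ and $G'(1-2c)=-c$. Since $\partial_tH+v\,\partial_xH\le G(v)$, any two points of the closed strip with $s<t$ satisfy
\begin{equation}\label{eq:HL}
H(t,x)\le H(s,y)+(t-s)\,G\Big(\frac{x-y}{t-s}\Big).
\end{equation}

We use the following standard facts; see Section 11.1 of \cite{Daf}. For $t>0$, the function $w(t,\cdot)$ has one-sided limits at interior points, with $w(t,x-)\le w(t,x+)$. Let $c$ be one of these limits. Follow the line of velocity $1-2c$ backwards from $(t,x)$ until it reaches a point $(s,y)$ with $s=0$ or $y\in\{0,2\}$. Then $w=c$ at the interior points of this \textbf{characteristic}, and equality holds in \eqref{eq:HL}:
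\begin{equation}\label{eq:char}
H(t,x)-H(s,y)=(t-s)c^2 .
\end{equation}

\subsection{The return to a constant profile}

\begin{proposition}\label{prop:return}
The value $p^*$ in Lemma~\ref{lem:germ} exists. If $V(0)\le b/10$, then $V(2)>1.8\,a$, and there is a finite time $t_*\ge18$ with $w(t_*,\cdot)\equiv p^*$.
\end{proposition}
\begin{proof}
Let $t_*$ be the supremum of all $t\ge5$ such that $O'=J(b)$ almost everywhere on $[5,t]$. On $[5,t_*]$, Lemma~\ref{lem:germ}(2) gives $I'\le ab<J(b)$, so $V$ decreases at a rate bounded away from zero. Hence $t_*<\infty$, and
\begin{equation}\label{eq:Vbound}
V\le V(0)+5a\le0.051\qquad\text{on }[0,t_*].
\end{equation}

\emph{Step 1: The entrance is not jammed.}
Consider a characteristic of value $c$ from $(t,x)$ back to $(s,y)$, where $t\le t_*$. If $c\ge1/4$, then \eqref{eq:IO} and \eqref{eq:char} give
\[
(t-s)/16\le I(t)-O(s)\le a(t-s)+V(s).
\]
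By \eqref{eq:Vbound}, it follows that
\begin{equation}\label{eq:short}
t-s\le20V(s)<3/2 .
\end{equation}
If $c<1/4$, its velocity exceeds $1/2$. So in every case $t-s\le4$.

Suppose that $c\ge1/2$ and $x<1/2$. The velocity lies in $[-1,0]$, so by \eqref{eq:short} the characteristic cannot reach $y=2$. It thus ends at $s=0$, and $t\le20V(0)\le2b$. We conclude that $p(t)\le1/2$ for almost every $t\in(2b,t_*)$.

\emph{Step 2: A burst enters.}
By \eqref{eq:HL}, we have $O(2)\le H(0,0)=0$. Hence $\int_0^2J(m)\dd t\le V(0)\le b/10$. Step 1 and Lemma~\ref{lem:germ}(2) give
\[
I(2)\ge a\big((2-2b)(1-2a)-1/10\big)>1.8\,a .
\]
In particular, $V(2)\ge I(2)>1.8\,a$.

\emph{Step 3: The burst saturates the exit for a long time.}
By the definition of $t_*$ and Lemma~\ref{lem:germ}(1), we have $m(t)<b$ on a set of positive measure in every right neighborhood of $t_*$. Since $m$ is a strong trace, there are interior points $(t_i,x_i)\to(t_*,2)$ with $t_i>t_*$ and $w(t_i,x_i-)<b$. Their characteristics have velocity at least $1-2b$, so they reach $y=0$ after time $t_i-3\ge2$. By \eqref{eq:char}, we get $H(t_i,x_i)\ge I(2)$. Letting $i\to\infty$ gives $1.8\,a\le O(t_*)\le bt_*$. Thus $t_*\ge18$.

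On $[5,t_*]$ we now have $J(m)=J(b)$ and $p\le1/2$ almost everywhere. So $p^*$ exists, and $I'=J(p^*)$ on this interval.

\emph{Step 4: The past is forgotten.}
By Step 1, every characteristic from a point $(t_*,x)$ ends at some $(s,y)$ with $y\in\{0,2\}$ and $s\in(5,t_*)$. The function $H(\cdot,y)$ is affine near $s$, and $s$ minimizes the right side of \eqref{eq:HL}. Differentiating in $s$, with $v=1-2c$, we find
\[
\partial_sH(s,y)=G(v)-vG'(v)=J(c).
\]
If $y=0$, then $c<1/2$ and $J(c)=J(p^*)$, so $c=p^*$. If $y=2$, then $c>1/2$ and $J(c)=J(b)$, so $c=1-b$. Hence $w(t_*,\cdot)$ takes only the values $p^*$ and $1-b$. It has no downward jumps, so it is non-decreasing.

The characteristics from $(t_i,x_i)$ in Step 3 cross the time $t_*$ at points tending to $x=2$, and carry values below $b$. So the value $1-b$ does not occur, and $w(t_*,\cdot)\equiv p^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:osc}]
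Let $u^*$ be the solution started from $w\equiv p^*$. It has $V(0)=2p^*\le4ab<b/10$. By Proposition~\ref{prop:return}, it satisfies $V(2)>1.8\,a$ and returns to its initial value at a positive time. By uniqueness in Theorem~\ref{thm:hydro}, it is periodic. This proves (1).

By the same proposition, every solution with $V(0)\le b/10$ reaches $u^*(0)$, and follows $u^*$ from then on. Every point of the orbit flows into the open set $\{V<b/10\}$. By \eqref{eq:stab}, so does an $L^1$-neighborhood of that point. This proves (2).

For (3), note that the configuration with only light particles can be reached from every state, so the stationary measure is unique. Fix $t>0$ and $K\in\mathbb N$. Choose $K$ distinct points on the orbit, and start the process from configurations with these profiles. By Theorem~\ref{thm:hydro}, at time $Nt$ the $K$ empirical profiles converge to $K$ distinct points of the orbit. Take disjoint neighborhoods of these points in $\X$. For each $N$, one of them has stationary probability at most $1/K$. Hence the worst-case total-variation distance at time $Nt$ is at least $1-1/K-o(1)$. As $K$ and $t$ are arbitrary, the claim follows.
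\end{proof}

\end{document}
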